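\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Spherical integrals of Wigner matrices]{Central limit theorem for spherical integrals of Wigner matrices with growing rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fluctuations of $\log\int\exp(n\Tr HUBU^*)\,dU$, where $H$ is an $n\times n$ Wigner matrix and $B$ is deterministic. For $B$ of rank one this is the free energy of the spherical Sherrington--Kirkpatrick model, which is Gaussian at high temperature and Tracy--Widom at low temperature. For the unitary group and $B\ge0$ of arbitrary rank and norm, we prove a central limit theorem with a polynomial rate under an explicit condition of Lindeberg type. When $B$ is $\theta$ times a projection of rank $k\ge n^\epsilon$, the limit is Gaussian for every $\theta$. If also $k=o(n)$, we find the asymptotic variance, which has order $k^2$, $k^2\log(n/k)$ and $n^{2/3}k^{4/3}$ for $\theta<1$, $\theta=1$ and $\theta>1$ respectively. For $B$ of extensive rank we prove a central limit theorem at every coupling for both the orthogonal and the unitary group.
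\end{abstract}

\section{Introduction}
A Wigner matrix is an $n\times n$ self-adjoint random matrix $H=n^{-1/2}(w_{ab})$ whose entries on and above the diagonal are independent and centered. We put $\beta=1$ if the entries are real and $\beta=2$ if they are complex. The following condition is always in force.

\medskip\noindent
\emph{Condition} $\mathbf C$: \emph{The law of $w_{aa}$ and the law of $w_{ab}$, $a<b$, do not depend on $a,b,n$. We have $\E|w_{12}|^2=1$, $\E w_{11}^2>0$, and $\PP(|w_{ab}|>t)\le C\exp(-t^{1/C})$ for some constant $C$. If $\beta=2$, the real and imaginary parts of $w_{12}$ are independent with variance $1/2$.}
\medskip

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $H$. Their empirical distribution converges to the semicircle law $\rho(dy)=\frac1{2\pi}\sqrt{4-y^2}\,dy$ on $[-2,2]$. For a deterministic self-adjoint matrix $B$ with eigenvalues $b_1\ge\dots\ge b_n$, consider the logarithm of the spherical, or Harish-Chandra--Itzykson--Zuber, integral
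\begin{equation}\label{1.1}
\F_n[B]=\frac2\beta\log\int\exp\Big(\frac{\beta n}{2}\Tr HUBU^*\Big)\,dU .
\end{equation}
Here $dU$ is the Haar probability measure on $O(n)$ if $\beta=1$ and on $U(n)$ if $\beta=2$. If $B\ge0$ has rank $k$, then $\F_n[B]$ is the free energy of $k$ orthogonal copies of the spherical Sherrington--Kirkpatrick model with common disorder $H$, at inverse temperatures $b_1,\dots,b_k$. Integrals of large rank also occur in matrix models, large deviations and matrix denoising; see \cite{BGH,MM}.

The first order behavior of \eqref{1.1} is known for every rank. We refer to \cite{KTJ,GM} for rank one, to Guionnet and Husson \cite{GH} for bounded rank, and to Husson and Ko \cite{HK} for rank $o(n)$. For rank of order $n$ the limit was found by Matytsin \cite{Ma} and proved by Guionnet and Zeitouni \cite{GZ}. Belinschi, Guionnet and Huang \cite{BGH} showed that this limit is differentiable.

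The natural next question concerns fluctuations. For $B$ of rank one with nonzero eigenvalue $\theta$, Baik and Lee \cite{BL} proved that they are Gaussian of order $1$ if $\theta<1$, and Tracy--Widom of order $n^{1/3}$ if $\theta>1$. The critical window was treated by Landon \cite{La1} and by Johnstone, Klochkov, Onatski and Pavlyshyn \cite{JKOP}. These proofs apply steepest descent to a single contour integral. For rank $k$ one meets $k$ coupled integrals, and for extensive rank the error in \cite{GZ} is $o(n^2)$, while the fluctuations have order $n$. Two extreme cases are accessible. At weak coupling there are perturbative expansions \cite{CGM,GN}. At zero temperature, with $B$ a multiple of a projection, the problem becomes that of $\lambda_1+\dots+\lambda_k$, for which Bao, Pan and Zhou \cite{BPZ} proved a CLT when $k/n\to y\in(0,1)$ and four moments match the GUE. To our knowledge, the fluctuations of \eqref{1.1} for growing rank at a general temperature have remained open. They are the subject of this paper.

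We need some notation. Let $\U_j(2\cos\varphi)=\sin((j+1)\varphi)/\sin\varphi$ be the orthonormal polynomials of $\rho$. For $g\in L^2(\rho)$ set
\[
c_j[g]=\int g\,\U_j\,d\rho,\qquad V[g]=\sum_{j\ge0}\frac{v_j\,c_j[g]^2}{j+1},
\]
where $v_0=\E w_{11}^2$, $v_1=\E|w_{12}|^4-1$ and $v_j=2/\beta$ for $j\ge2$. Thus $V[f']$ is the usual limiting variance of $\Tr f(H)$ \cite{LP}. Split $[-2,2]$ into intervals $I_1,\dots,I_n$ of $\rho$-measure $1/n$, numbered from right to left. For $w\in\R^n$, let $\tilde w$ be the function equal to $w_i$ on $I_i$. Let $\gamma_1>\dots>\gamma_n$ be the zeros of $y\mapsto He_n(\sqrt n\,y)$, where $He_n$ is the Hermite polynomial for the standard Gaussian weight. Write $F(x)$ for the right side of \eqref{1.1} with $H=\diag(x)$, and put
\[
m_i(x)=\frac1n\,\partial_iF(x),\qquad m=(m_i(\gamma))_{i\le n},\qquad \sigma_n[B]^2=n^2\,V[\tilde m].
\]
Finally, for $B\ge0$ define
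\[
\Sigma_n[B]=\Tr B+\max_{1\le j\le n}\Big(\frac nj\Big)^{1/3}\sum_{i\le j}(b_i-1)_+ .
\]
Our main result places no restriction on the rank or the norm of $B$.

\begin{thm}\label{th.1}
Let $\beta=2$ and fix $\epsilon\in(0,1/2)$. There is $c>0$ such that the following holds for all large $n$. Let $B\ge0$ be nonzero, and assume that
\begin{equation}\label{1.2}
\text{either}\quad b_1\le1-\epsilon\qquad\text{or}\qquad \Sigma_n[B]\ge n^\epsilon\big(1+n^{1/3}(b_1-1)_+\big).
\end{equation}
Then $\sigma_n[B]\ge c\,\Sigma_n[B]$ and, with $\Phi$ the standard normal distribution function,
\[
\sup_{t\in\R}\Big|\PP\Big(\frac{\F_n[B]-\E\F_n[B]}{\sigma_n[B]}\le t\Big)-\Phi(t)\Big|\le n^{-c}.
\]
\end{thm}

\begin{rem}
In rank one, $n^{1/3}(b_1-1)_+$ is the size of the Tracy--Widom term. So \eqref{1.2} asks that the top direction alone be negligible, and by \cite{BL} a condition of this kind cannot be omitted. After decreasing $\epsilon$, it holds at every temperature if $b_1$ has multiplicity at least $n^\epsilon$, or if $\Tr B\ge n^{1/3+\epsilon}\|B\|$.
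\end{rem}

The basic example is the spin glass on the Grassmannian. Its phase transition is no longer visible in the limit law, but it remains visible in the variance.

\begin{thm}\label{th.2}
Let $\beta=2$ and let $B$ be $\theta$ times a projection of rank $k\ge n^\epsilon$. Then $(\F_n[B]-\E\F_n[B])/\sigma_n[B]\stackrel d\longrightarrow N(0,1)$ for every sequence $\theta=\theta_n>0$. If $\theta$ is fixed and $k=o(n)$, then the following hold.

\emph{(i)} For $\theta<1$, \ $\sigma_n[B]^2\sim k^2\big(-\log(1-\theta^2)+(v_0-1)\theta^2+\frac12(v_1-1)\theta^4\big)$.

\emph{(ii)} For $\theta=1$, \ $\sigma_n[B]^2\sim\frac13k^2\log(n/k)$.

\emph{(iii)} For $\theta>1$, \ $\sigma_n[B]^2\sim\pi^{-2}(3\pi/2)^{4/3}(\theta-1)^2\,n^{2/3}k^{4/3}$.
\end{thm}

For extensive rank we can treat both groups and matrices $B$ of either sign. Let $I(\mu,\nu)$ denote the Guionnet--Zeitouni limit, recalled in Lemma \ref{lem.GZ}.

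\begin{thm}\label{th.3}
Let $\beta\in\{1,2\}$. Suppose that $\|B\|$ is bounded and that the empirical spectral distribution of $B$ converges to $\nu$. There is a bounded nondecreasing function $g_\nu$ on $[-2,2]$ such that, for every continuous $\psi$,
\begin{equation}\label{1.3}
\frac{d}{dt}\Big|_{t=0}I\big((\mathrm{id}+t\psi)_\#\rho,\nu\big)=\int g_\nu\psi\,d\rho .
\end{equation}
If $a_n$ is a median of $\F_n[B]$, then $n^{-1}(\F_n[B]-a_n)\stackrel d\longrightarrow N(0,V[g_\nu])$.
\end{thm}

\begin{rem}
No regularity of $\nu$ and no matching of moments is assumed. We do not treat the orthogonal group at rank $o(n)$, because Lemma \ref{lem.FKG} uses a special feature of the unitary group. Nor do we treat ranks $n^{o(1)}$ at or below the critical temperature.
\end{rem}

The proofs use no asymptotic expansion of the integral. The function $F$ is convex, and we show that for $\beta=2$ it is also submodular. These two properties and symmetry give a deterministic bound on the error made in linearizing $F$ at $\gamma$, valid for all $B$. By eigenvalue rigidity, $\F_n[B]$ is then close to a constant plus $n\sum_im_i\lambda_i$. As in \cite{BPZ}, a second use of rigidity turns this sum over ordered eigenvalues into a linear eigenvalue statistic.

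The letters $c,C$ denote positive constants that may depend on $\epsilon$ and on the laws of the entries, but not on $n$. In Section 5 they are also uniform in $B$. An event has overwhelming probability if its complement has probability $O(n^{-D})$ for every $D$. We write $Y\prec A$ or $Y=O_\prec(A)$ if, for each $\delta>0$, $|Y|\le n^\delta A$ with overwhelming probability, uniformly in all parameters. We set $Y^\circ=Y-\E Y$, and $\TV$ denotes total variation.

Section 2 collects elementary facts. In Section 3 we prove the linearization bound, and in Section 4 a CLT for weighted sums of eigenvalues. Theorems \ref{th.1}, \ref{th.2} and \ref{th.3} are proved in Sections 5, 6 and 7. The known results that we use are stated in the Appendix.

\section{Preliminaries}
Put $\hat\imath=\min(i,n+1-i)$ and $s_i=n^{-2/3}\hat\imath^{-1/3}$, so that $|I_i|\asymp s_i$. By Lemma \ref{lem.Her}, $\gamma_i$ lies in some $I_l$ with $|l-i|\le C$. Consequently
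\begin{gather}
|\gamma_{i\pm L}-\gamma_i|\ge cLs_i\qquad\text{for }\hat\imath>L\ge C,\label{2.1}\\
\sum_i\Big|g(\gamma_i)-n\int_{I_i}g\,d\rho\Big|\le C\,\TV(g)\label{2.2}
\end{gather}
for every function $g$ on $[-2,2]$. We use Hermite zeros rather than quantiles because of the exact relation
\begin{equation}\label{2.3}
\frac1n\sum_{l\ne i}\frac1{\gamma_i-\gamma_l}=\frac{\gamma_i}2 ,
\end{equation}
which follows from the differential equation of $He_n$.

For $|\zeta|<1$ write $z=\zeta+1/\zeta$ and $N_\zeta(y)=1-\zeta y+\zeta^2=\zeta(z-y)$. Then
\begin{equation}\label{2.4}
\frac1{N_\zeta(y)}=\sum_{j\ge0}\zeta^j\U_j(y),\qquad \int\frac{g(y)}{z-y}\,\rho(dy)=\sum_{j\ge0}c_j[g]\,\zeta^{j+1}.
\end{equation}
The factorization $N_\zeta(2\cos\varphi)=(1-\zeta e^{\ii\varphi})(1-\zeta e^{-\ii\varphi})$ and a direct integration give, with $h=1-|\zeta|$ and $\varphi\in[0,\pi]$,
\begin{equation}\label{2.5}
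|N_\zeta(2\cos\varphi)|\ge ch\,(h+\sin\varphi+|1-\zeta^2|),\qquad \TV(1/N_\zeta)\le \frac{C}{\min_{[-2,2]}|N_\zeta|}.
\end{equation}

Let $X=UBU^*$, and let $\langle\cdot\rangle_x$ be the average under the Haar measure tilted by $\exp(\frac{\beta n}2\sum_ix_iX_{ii})$. The function $F$ is smooth, symmetric and convex, and
\[
m_i(x)=\langle X_{ii}\rangle_x\in[b_n,b_1],\qquad \sum_im_i(x)=\Tr B .
\]
Symmetry and convexity imply that $m_i(x)\ge m_l(x)$ whenever $x_i\ge x_l$. In particular $m_1\ge\dots\ge m_n$.

For the rest of this section let $\beta=2$. For $x_i\neq x_l$ we have
\begin{equation}\label{2.6}
\langle|X_{il}|^2\rangle_x=\frac{m_i(x)-m_l(x)}{n(x_i-x_l)} .
\end{equation}
To see this, add $t(\ee_i\ee_l^*+\ee_l\ee_i^*)$ to $\diag(x)$. Two eigenvalues move, by $\pm t^2/(x_i-x_l)+O(t^4)$. Hence the second derivative of \eqref{1.1} at $t=0$ is $2n(m_i(x)-m_l(x))/(x_i-x_l)$. It also equals $n^2$ times the variance of $2\operatorname{Re}X_{il}$, which is $2n^2\langle|X_{il}|^2\rangle_x$ because the phase of $X_{il}$ is uniform.

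For a strictly decreasing $b\in\R^n$, the Gelfand--Tsetlin polytope $GT(b)$ consists of the arrays $(\mu^r_i)_{1\le i\le r\le n-1}$ with $\mu^{r+1}_i\ge\mu^r_i\ge\mu^{r+1}_{i+1}$, where $\mu^n=b$. Its volume is a constant multiple of $\Delta(b)=\prod_{i<l}(b_i-b_l)$. Under the Haar measure, the eigenvalues $\mu^r$ of the upper left $r\times r$ corners of $X$ are uniformly distributed on $GT(b)$ \cite{Ba}. Moreover $X_{rr}=|\mu^r|-|\mu^{r-1}|$, where $|\mu^r|=\sum_i\mu_i^r$.

\section{Linearization of the free energy}
In this section $\beta=2$ and $B$ is any Hermitian matrix.

\begin{lem}\label{lem.FKG}
For all $x\in\R^n$ and $i\ne l$ we have $\partial_i\partial_lF(x)\le0$. If $B\ge0$, then also $\langle X_{ii}^2\rangle_x\le2m_i(x)^2$.
\end{lem}

\begin{proof}
By continuity we may assume that $B$ has simple spectrum. Under $\langle\cdot\rangle_x$, the density $\pi$ of the array $\mu$ is the exponential of a linear function times the indicator of $GT(b)$. This polytope is closed under coordinatewise maximum and minimum, so
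\[
\pi(\mu\vee\mu')\,\pi(\mu\wedge\mu')\ge\pi(\mu)\,\pi(\mu').
\]
By the FKG inequality for densities \cite{KR}, increasing functions of $\mu$ are nonnegatively correlated. Now $X_{11}=\mu^1_1$ is increasing and $X_{nn}=\Tr B-|\mu^{n-1}|$ is decreasing. Hence $\partial_1\partial_nF(x)=n^2\operatorname{Cov}_x(X_{11},X_{nn})\le0$. No ordering of $x$ was used, so the symmetry of $F$ gives the claim for every pair.

The density $\pi$ is also log-concave, and so is its marginal $X_{11}$ by Pr\'ekopa's theorem (this property of Gelfand--Tsetlin patterns is exploited in \cite{NST}). A nonnegative log-concave variable $Y$ satisfies $\E Y^2\le2(\E Y)^2$; see \cite{BP}.
\end{proof}

For $\delta\in\R^n$ set
\[
D(\delta)=F(\gamma+\delta)-F(\gamma)-n\sum_im_i\delta_i .
\]

\begin{lem}\label{lem.lin}
Let $L\ge1$ be an integer such that $|\gamma_{i\pm L}-\gamma_i|\ge2|\delta_i|$ whenever $\hat\imath>L$. Suppose that $|m_i|\le\omega$ and $|m_i(\gamma+2\delta_i\ee_i)|\le\omega$ for all $i$. Then
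\[
0\le D(\delta)\le8Ln\omega\,\|\delta\|_\infty .
\]
\end{lem}

\begin{proof}
The function $D$ is convex and nonnegative, and $D(0)=0$. If the coordinates of $\eta$ all have the same sign, Lemma \ref{lem.FKG} gives $D(\eta)\le\sum_iD(\eta_i\ee_i)$. Splitting $\delta$ into its positive and negative parts and using convexity twice, we get
\begin{align}
D(\delta)&\le\tfrac12D(2\delta_+)+\tfrac12D(-2\delta_-)\le\tfrac12\sum_iD(2\delta_i\ee_i)\notag\\
&\le n\sum_i|\delta_i|\,\big|m_i(\gamma+2\delta_i\ee_i)-m_i\big|.\label{3.1}
\end{align}
By convexity and Lemma \ref{lem.FKG}, $m_i(x)$ is nondecreasing in $x_i$ and nonincreasing in every other coordinate. Let $\hat\imath>L$, and let $\gamma'$ be $\gamma$ with the coordinates $i$ and $i-L$ exchanged. One passes from $\gamma+2\delta_i\ee_i$ to $\gamma'$ by raising coordinate $i$ and lowering coordinate $i-L$. Therefore
\[
m_i(\gamma+2\delta_i\ee_i)\le m_i(\gamma')=m_{i-L}.
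\]
In the same way $m_i(\gamma+2\delta_i\ee_i)\ge m_{i+L}$. So the $i$-th difference in \eqref{3.1} is at most $m_{i-L}-m_{i+L}$. These bounds telescope, and their sum is at most $4L\omega$. The remaining indices, at most $2L$ in number, contribute at most $2\omega$ each.
\end{proof}

\section{CLT for weighted sums of eigenvalues}
Here $\beta\in\{1,2\}$. For $w\in\R^n$ define $u_w(\varphi)=\tilde w(2\cos\varphi)\sin\varphi$ on $[0,\pi]$. Its sine series is $\sum_jc_j[\tilde w]\sin((j+1)\varphi)$, and $\int_{-2}^2|\tilde w|\,dy=2\|u_w\|_1$.

\begin{lem}\label{lem.w}
Fix $\epsilon\in(0,1/3)$. If $w$ is deterministic, $\|u_w\|_1\le1$ and $\TV(u_w)\le n^{1/3-\epsilon}$, then for all $\xi\in\R$,
\[
\Big|\E\exp\Big(\ii\xi\sum_iw_i\lambda_i^\circ\Big)-e^{-\xi^2V[\tilde w]/2}\Big|\le C|\xi|(1+|\xi|)^4n^{-c}.
\]
\end{lem}

We deduce this from a statement about polynomials of high degree, whose proof is given at the end of the section. For an integer $J\ge2$, let $\mathcal U=[-2-J^{-2}/2,\,2+J^{-2}/2]$. Let $\chi$ be a smooth cutoff on the scale $J^{-2}$ that equals $1$ on $\mathcal U$ and vanishes for $|y|\ge2+J^{-2}$.

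\begin{lem}\label{lem.poly}
Fix $\epsilon>0$ and let $2\le J\le n^{1/3-\epsilon}$. Let $P$ be a real polynomial of degree at most $J$, with $P(0)=0$, whose derivative $p$ satisfies $\int_{-2}^2|p|\,dy\le C$. Put $f=P\chi$. Then for all $\xi\in\R$,
\[
\big|\E\exp(\ii\xi(\Tr f(H))^\circ)-e^{-\xi^2V[p]/2}\big|\le C|\xi|(1+|\xi|)^4n^{-c}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem.w}]
Let $J=\lfloor n^{1/3-\epsilon/2}\rfloor$, $c_j=c_j[\tilde w]$ and $p=\sum_{j<J}c_j\U_j$. We have $|c_j|\le C\min(1,\TV(u_w)/(j+1))$. The $L^1$ distance from $u_w$ to its $J$-th Fourier sum is at most $C\,\TV(u_w)J^{-1}\log J$. Hence
\begin{equation}\label{4.1}
\int_{-2}^2|\tilde w-p|\,dy\le Cn^{-\epsilon/2}\log n,\qquad |V[\tilde w]-V[p]|\le Cn^{-\epsilon}.
\end{equation}
For $1\le j\le J$ and $y\in\mathcal U$ one has $|\U_j'(y)|\le Cj/(j^{-2}+|4-y^2|)$. Let $\ell=n^{\delta}$ with $0<\delta<\epsilon/10$. It follows that $|p'(y)|\le CJ^2(n/\hat\imath)^{2/3}$ whenever $|y-\gamma_i|\le\ell s_i$. Also
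\[
\sum_is_i^2J^2(n/\hat\imath)^{2/3}\le CJ^2n^{-2/3}\le Cn^{-\epsilon}.
\]
Since $|I_i|\asymp s_i$, this and \eqref{4.1} give $\sum_i|w_i-p(\gamma_i)|s_i\le Cn^{-\epsilon/2}\log n$. Let $P$ be the primitive of $p$ vanishing at $0$, and let $f=P\chi$. By Taylor's formula and rigidity (Lemma \ref{lem.rig}),
\[
\sum_iw_i(\lambda_i-\gamma_i)-\Big(\Tr f(H)-\sum_iP(\gamma_i)\Big)\prec n^{-\epsilon/2}.
\]
The second moment of the left side is bounded by a power of $n$, so its $L^1$ norm is $O(n^{-\epsilon/3})$. Now apply Lemma \ref{lem.poly} and \eqref{4.1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.poly}]
We use the characteristic function method of \cite{LP}. Finer expansions of this type are in \cite{LS,La2}. We give the short argument for the form needed here.

Let $\Gamma$ be the positively oriented ellipse $z=\zeta+1/\zeta$, $|\zeta|=1-1/J$. Let $d(z)\ge J^{-2}$ be the distance from $z$ to $[-2,2]$. Put $G=G(z)=(z-H)^{-1}$, $\Psi=(J/n)^{1/2}\le n^{-1/3}$ and $c_j=c_j[p]$. The functions $\zeta^JP(z)$ and $\zeta^{J+2}p(z)\,dz/d\zeta$ are polynomials in $\zeta$. So by subharmonicity and \eqref{2.4},
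\begin{equation}\label{4.2}
\sup_\Gamma|P|\le C,\qquad\oint_\Gamma|p|\,|dz|\le C,\qquad\frac1{2\pi\ii}\oint_\Gamma p\,\zeta^{j+1}dz=c_j .
\end{equation}
Cauchy's formula then gives $\sup_{\mathcal U}|p|+\TV_{\mathcal U}(p)\le CJ^2$. Lemma \ref{lem.rig} gives $\Tr g(H)-n\int g\,d\rho\prec\TV_{\mathcal U}(g)$ for functions $g$ on $\mathcal U$. Thus, for $z\in\Gamma$,
\begin{equation}\label{4.3}
\Tr G-n\zeta\prec\frac1d,\quad \Tr G^2-n\!\int\!\frac{\rho(dy)}{(z-y)^2}\prec\frac1{d^2},\quad \Tr p(H)G-n\sum_jc_j\zeta^{j+1}\prec\frac{J^2}d .
\end{equation}
By Lemma \ref{lem.iso} and \eqref{4.2}, $G_{ab}=\zeta\delta_{ab}+O_\prec(\Psi)$ and $p(H)_{ab}=c_0\delta_{ab}+O_\prec(\Psi)$.

Write $H=n^{-1/2}\sum_\alpha w_\alpha E_\alpha$ with independent real $w_\alpha$. Here $E_\alpha$ runs over the matrices $\ee_a\ee_a^*$, $\ee_a\ee_b^*+\ee_b\ee_a^*$ and, if $\beta=2$, $\ii(\ee_a\ee_b^*-\ee_b\ee_a^*)$, with $a<b$. Let $\partial_\alpha$ be the derivative in the direction $E_\alpha$, and put $T_{\alpha,k}=\Tr(E_\alpha G)^k$. When the spectrum lies in the interior of $\mathcal U$,
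\begin{equation}\label{4.4}
\partial_\alpha^kT_{\alpha,1}=k!\,T_{\alpha,k+1},\qquad \partial_\alpha^k\Tr f(H)=\frac{(k-1)!}{2\pi\ii}\oint_\Gamma p\,T_{\alpha,k}\,dz .
\end{equation}
These quantities are $O_\prec(1)$. For off-diagonal $E_\alpha$, expanding $G$ around $\zeta$ gives
\begin{equation}\label{4.5}
T_{\alpha,1}\prec\Psi,\quad T_{\alpha,3}=3\zeta^2T_{\alpha,1}+O_\prec(\Psi^2),\quad T_{\alpha,k}=2\zeta^k+O_\prec(\Psi)\quad(k=2,4).
\end{equation}
In particular $\partial_\alpha^2\Tr f(H)=2c_1+O_\prec(\Psi)$ for such $\alpha$.

Set $Z=\exp(\ii\xi(\Tr f(H))^\circ)$, and take $z\in\Gamma$ with $|\operatorname{Im}z|\ge n^{-10}$. Then $G$ and the derivatives of $\Tr f(H)$ are bounded by powers of $n$ for every $H$, so our estimates pass to expectations. Below we omit a factor $(1+|\xi|)^4$ in the error terms. Since $zG=1+HG$, the cumulant expansion (Lemma \ref{lem.cum}) gives
\begin{equation}\label{4.6}
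z\,\E[Z^\circ\Tr G]=\sum_{k=1}^3\sum_\alpha\frac{\kappa_{k+1}(w_\alpha)}{k!\,n^{(k+1)/2}}\,\E\,\partial_\alpha^k(Z^\circ T_{\alpha,1})+O_\prec(n^{-1/2}).
\end{equation}
To bound the remainder we need \eqref{4.4} to stay $O_\prec(1)$ when one $w_\alpha$ varies in $[-n^\delta,n^\delta]$, with $\delta$ small. This holds by the resolvent expansion, which keeps the entries of $G$ bounded on $\Gamma$ and at the endpoints of $\mathcal U$; in particular no eigenvalue leaves $\mathcal U$. For $k=2,3$ the diagonal $\alpha$ contribute $O_\prec(n^{-1/2})$, and we drop them.

\emph{The term $k=1$.} It is the expectation of
\begin{multline*}
\frac{Z^\circ}n\Big[(\Tr G)^2+\Big(\frac2\beta-1\Big)\Tr G^2+\Big(v_0-\frac2\beta\Big)\sum_aG_{aa}^2\Big]\\
+\frac{\ii\xi Z}n\Big[\frac2\beta\Tr f'(H)G+\Big(v_0-\frac2\beta\Big)\sum_af'(H)_{aa}G_{aa}\Big].
\end{multline*}
By \eqref{4.3} and $\E Z^\circ=0$, it equals
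\[
2\zeta\,\E[Z^\circ\Tr G]+\ii\xi\,\E Z\Big[\frac2\beta\sum_jc_j\zeta^{j+1}+\Big(v_0-\frac2\beta\Big)c_0\zeta\Big]+O_\prec\Big(\frac{J^2}{nd}+\Psi\Big).
\]

\emph{The term $k=2$.} By \eqref{4.4} and \eqref{4.5},
\[
\partial_\alpha^2(Z^\circ T_{\alpha,1})=(6\zeta^2Z^\circ+2\ii\xi c_1Z)\,T_{\alpha,1}+\frac{4\ii\xi\zeta^2Z}{2\pi\ii}\oint_\Gamma p\,T_{\alpha,1}\,dz'+O_\prec(\Psi^2).
\]
The matrix $A=\sum_\alpha\kappa_3(w_\alpha)E_\alpha$, summed over off-diagonal $\alpha$, has bounded entries and zero diagonal. By Lemma \ref{lem.iso}, $\Tr AG=\sum_a\langle A\ee_a,G\ee_a\rangle\prec n^{3/2}\Psi$. So this term is $O_\prec(\Psi+n^{1/2}\Psi^2)=O_\prec(n^{-1/6})$.

\emph{The term $k=3$.} Here $\partial_\alpha^3(Z^\circ T_{\alpha,1})=12\zeta^4Z^\circ+12\ii\xi c_1\zeta^2Z+O_\prec(\Psi)$. The fourth cumulants belonging to one pair $a<b$ add up to $v_1-2/\beta$. So this term is $\ii\xi(v_1-2/\beta)c_1\zeta^2\,\E Z+O_\prec(\Psi)$.

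Altogether,
\[
(z-2\zeta)\,\E[Z^\circ\Tr G]=\ii\xi\,\E Z\sum_jv_jc_j\zeta^{j+1}+O_\prec\Big(\frac{J^2}{nd}+n^{-1/6}\Big).
\]
Multiply by $P(z)\,dz/(2\pi\ii(z-2\zeta))$ and integrate over $\Gamma$. The arcs with $|\operatorname{Im}z|<n^{-10}$ are negligible. We have $dz/(z-2\zeta)=-d\zeta/\zeta$, with $\zeta$ running clockwise, and
\[
P(z)=\text{const}+\sum_j\frac{c_j}{j+1}\big(\zeta^{j+1}+\zeta^{-j-1}\big).
\]
Also $\oint|d\zeta|/d(z)\le CJ\log J$ by \eqref{2.5}. Hence
\[
\frac{d}{d\xi}\E Z=\ii\,\E[Z^\circ\Tr f(H)]=-\xi V[p]\,\E Z+O_\prec\big((1+|\xi|)^4(J^3/n+n^{-1/6})\big).
\]
Integrating this differential equation proves the lemma.
\end{proof}

\section{CLT for arbitrary rank}
In this section $\beta=2$ and $B\ge0$. We write $\tau=\Tr B$, $\sigma=\sigma_n[B]$ and $M_j=m_1+\dots+m_j$. To apply Lemmas \ref{lem.lin} and \ref{lem.w}, we need an upper bound on the weights and a lower bound on $\sigma$.

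\begin{lem}\label{lem.up}
Let $1\le\ell\le n^{1/10}$, and suppose that $|x_i-\gamma_i|\le2\ell s_i$ for all $i$. Then
\[
0\le m_i(x)\le(b_1-1)_++C(\tau/n)^{1/3}+C\ell^{1/2}n^{-1/3}.
\]
If $b_1\le1-\epsilon$, then $m_i(x)\le C\tau/n$.
\end{lem}

\begin{proof}
Let $x_a$ be the largest coordinate, so that $\omega=m_a(x)$ is the largest weight. For $t\ge4\ell n^{-2/3}$ we have $t/2\le2+t-x_l\le2+2t-\gamma_l$ for all $l$. By \eqref{2.2},
\[
\frac1n\sum_l\frac1{2+t-x_l}\ge\int\frac{\rho(dy)}{2+2t-y}-\frac C{nt}\ge1-C\sqrt t .
\]
Since $X^2\le b_1X$, the identity \eqref{2.6} gives
\[
b_1\omega\ge\langle(X^2)_{aa}\rangle_x\ge\omega^2+\frac1n\sum_l\frac{\omega-m_l(x)}{2+t-x_l}\ge\omega^2+(1-C\sqrt t)\,\omega-\frac{2\tau}{nt}.
\]
The choice $t=\max\{(\tau/n)^{2/3},4\ell n^{-2/3}\}$ proves the first bound. For the second, take $t$ to be a small constant.
\end{proof}

\begin{lem}\label{lem.low}
For $1\le j\le n$,
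\[
\sum_{i\le j}(b_i-1)\le M_j\le C\sigma\,(j/n)^{1/3}.
\]
Consequently $\sigma\ge c\,\Sigma_n[B]$.
\end{lem}

\begin{proof}
Exchanging the roles of $x$ and $b$ in Section 2, we have for strictly decreasing $x$
\[
\Delta(x)\,e^{F(x)}=\text{const}\cdot\int_{GT(x)}\exp\Big(n\sum_rb_r(|\mu^r|-|\mu^{r-1}|)\Big)\,d\mu .
\]
Add $t>0$ to the first $\min(j,r)$ entries of each row $\mu^r$. This translation maps $GT(x)$ into $GT(x+t(\ee_1+\dots+\ee_j))$ and multiplies the integrand by $\exp(nt\sum_{i\le j}b_i)$. Hence
\[
\sum_{i\le j}\partial_i(F+\log\Delta)(x)\ge n\sum_{i\le j}b_i .
\]
At $x=\gamma$, \eqref{2.3} gives $\partial_i\log\Delta=n\gamma_i/2\le n$. This proves the lower bound.

Put $c_l=c_l[\tilde m]$. As $\tilde m\ge0$, we have $|c_1|\le2c_0$. Since $v_0>0$, it follows that $\sum_lc_l^2/(l+1)\le C\sigma^2/n^2$. Let $h=\frac12(j/n)^{1/3}$ and $r=1-h$. The kernel
\[
K(y)=\sum_{l\ge0}(l+1)r^l\U_l(y)=\frac{1-r^2}{N_r(y)^2}
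\]
is positive on $[-2,2]$, and it is at least $ch^{-3}$ on $I_1\cup\dots\cup I_j$. By the Cauchy--Schwarz inequality,
\[
\frac{cM_j}{nh^3}\le\int\tilde mK\,d\rho=\sum_l(l+1)r^lc_l\le\frac{C\sigma}n\Big(\sum_l(l+1)^3r^{2l}\Big)^{1/2}\le\frac{C\sigma}{nh^2}.
\]
This is the upper bound. Taking $j=n$ gives $\tau\le C\sigma$. The maximum in $\Sigma_n[B]$ is either zero or attained at some $j$ with $b_j>1$, so the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.1}]
Let $\ell=n^{\epsilon/10}$. Let $\omega$ be the supremum of $m_i(x)$ over all $i$ and all $x$ allowed in Lemma \ref{lem.up}. We claim that
\begin{equation}\label{5.1}
n^{1/3}\omega\le Cn^{-2\epsilon/3}\sigma .
\end{equation}
If $b_1\le1-\epsilon$, this follows from $\omega\le C\tau/n\le C\sigma/n$. Otherwise \eqref{1.2} and Lemma \ref{lem.low} give $\sigma\ge cn^\epsilon(1+n^{1/3}(b_1-1)_+)$ and $\tau^{1/3}\le C\sigma^{1/3}\le Cn^{-2\epsilon/3}\sigma$. Then \eqref{5.1} follows from Lemma \ref{lem.up}.

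Put $\delta=\lambda-\gamma$. By Lemma \ref{lem.rig}, $|\delta_i|\le\ell s_i$ for all $i$ with overwhelming probability. On this event, \eqref{2.1} allows us to use Lemma \ref{lem.lin} with $L=\lceil C\ell\rceil$. So
\[
0\le D(\delta)\le C\ell^2n^{1/3}\omega\le Cn^{-\epsilon/3}\sigma .
\]
In all cases $D(\delta)\le nb_1\sum_i|\delta_i|$ and $b_1\le\tau\le C\sigma$. Thus $\E D(\delta)\le Cn^{-\epsilon/3}\sigma$ as well. Hence, with overwhelming probability,
\begin{equation}\label{5.2}
\Big|\F_n[B]^\circ-n\sum_im_i\lambda_i^\circ\Big|\le Cn^{-\epsilon/3}\sigma .
\end{equation}

It remains to check the hypotheses of Lemma \ref{lem.w}. By monotonicity and Lemma \ref{lem.low}, $m_j\le M_j/j\le C(\sigma/n)(n/j)^{2/3}$. Therefore
\[
0\le\tilde m(2\cos\varphi)\le\min\Big\{\omega,\frac{C\sigma}{n\varphi^2}\Big\}.
\]
This gives $\|u_m\|_1\le C(\sigma/n)\log n$. Since $\tilde m(2\cos\varphi)$ is nonincreasing in $\varphi$, integration by parts and \eqref{5.1} give
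\[
\TV(u_m)\le2\int_0^\pi\tilde m(2\cos\varphi)\,d\varphi\le C\Big(\frac{\omega\sigma}n\Big)^{1/2}\le C\,\frac\sigma n\,n^{1/3-\epsilon/3}.
\]
So Lemma \ref{lem.w} applies to $w=nm/(C\sigma\log n)$. It shows that the characteristic function of $n\sigma^{-1}\sum_im_i\lambda_i^\circ$ differs from $e^{-\xi^2/2}$ by at most $C|\xi|(1+|\xi|)^4n^{-c}\log^5n$. Esseen's smoothing inequality and \eqref{5.2} complete the proof.
\end{proof}

\section{Variances for the Grassmannian model}
\begin{proof}[Proof of Theorem \ref{th.2}]
We have $\Sigma_n[B]=\theta k+n^{1/3}k^{2/3}(\theta-1)_+$. So \eqref{1.2} holds with $\epsilon$ replaced by $\min(\epsilon/2,1/4)$, by the first alternative if $\theta\le1/2$ and by the second otherwise. This proves the CLT.

Now let $\theta$ be fixed and $\kappa=k/n\to0$. Write $c_j=c_j[\tilde m]$ and $q_i=\langle X_{ii}^2\rangle_\gamma$. Then $q_i\le2m_i^2$ by Lemma \ref{lem.FKG}, and $m_i\le\theta k/i$ by monotonicity. Since $X^2=\theta X$, \eqref{2.6} gives
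\begin{equation}\label{6.1}
\theta m_i=q_i+\frac1n\sum_{l\ne i}\frac{m_i-m_l}{\gamma_i-\gamma_l}.
\end{equation}
For $|\zeta|<1$ put $N_i=N_\zeta(\gamma_i)$ and
\[
\mathcal M(\zeta)=\frac1n\sum_i\frac{m_i}{N_i},\qquad\mathcal Q(\zeta)=\frac1n\sum_i\frac{q_i}{N_i}.
\]
Multiply \eqref{6.1} by $\zeta/(nN_i)$ and sum over $i$. The double sum is evaluated by \eqref{2.3} and the identities
\[
\sum_{i\ne l}\frac{m_i-m_l}{(\gamma_i-\gamma_l)N_i}=\sum_{i\ne l}m_i\Big(\frac2{(\gamma_i-\gamma_l)N_i}-\frac\zeta{N_iN_l}\Big),\qquad\frac{\zeta\gamma_i}{N_i}=\frac{1+\zeta^2}{N_i}-1 .
\]
The result is
\begin{equation}\label{6.2}
(1-\theta\zeta)\mathcal M+\zeta\mathcal Q=\theta\kappa+\mathcal R,\qquad\mathcal R=\frac{\zeta^2}n\sum_i\frac{m_i}{N_i}\Big(\frac1n\sum_{l\ne i}\frac1{N_l}-1\Big).
\end{equation}
Since $\int N_\zeta^{-1}d\rho=1$, \eqref{2.2} and \eqref{2.5} give
\begin{equation}\label{6.3}
|\mathcal R|\le\frac C{n(1-|\zeta|)^2}\cdot\frac1n\sum_i\frac{m_i}{|N_i|}.
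\end{equation}
The measures $k^{-1}\sum_im_i\delta_{\gamma_i}$ and $k^{-1}\sum_iq_i\delta_{\gamma_i}$ have bounded mass. Moreover $q_i=o(m_i)$ uniformly when $\gamma_i$ stays away from $2$. Along a subsequence they therefore converge to a measure $\mu$ and to a point mass $a\delta_2$. By \eqref{6.2} and \eqref{6.3},
\begin{equation}\label{6.4}
(1-\theta\zeta)\int\frac{d\mu}{N_\zeta}+\frac{a\zeta}{(1-\zeta)^2}=\theta\qquad(|\zeta|<1).
\end{equation}

\emph{Case} (i). Lemma \ref{lem.up} gives $m_1\le C\kappa$, so $a=0$. By \eqref{6.4} and \eqref{2.4}, $c_j/\kappa\to\int\U_j\,d\mu=\theta^{j+1}$ for each $j$. Also $\sum_jc_j^2=\int\tilde m^2d\rho\le C\kappa^2$. Hence $V[\tilde m]/\kappa^2\to\sum_jv_j\theta^{2j+2}/(j+1)$, which is (i).

\emph{Case} (iii). Setting $\zeta=1/\theta$ in \eqref{6.4} gives $a=(\theta-1)^2$. Multiplying \eqref{6.4} by $(1-\zeta)^2$ and letting $\zeta\uparrow1$ then gives $\mu(\{2\})=\theta-1$. Thus $\limsup M_{Kk}/k\le\theta-1$ for every fixed integer $K$. On the other hand, $M_k\ge(\theta-1)k$ by Lemma \ref{lem.low}, and $m_1\le\theta-1+o(1)$ by Lemma \ref{lem.up}. So the vector $e_i=m_i-(\theta-1)\mathbf 1_{\{i\le k\}}$ is bounded and satisfies $\sum_{i\le Kk}|e_i|=o(k)$. Using $m_i\le\theta k/i$ for $i>Kk$, we get
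\[
\int_{-2}^2|\tilde e|\,dy\le C\sum_i|e_i|s_i\le\big(o(1)+CK^{-1/3}\big)\kappa^{2/3}.
\]
As $K$ is arbitrary, $\sup_j|c_j[\tilde e]|=o(\kappa^{2/3})$.

We also have $|c_j|\le C(j+1)\kappa$ and $\sum_jc_j^2\le C\kappa$. So the indices $j$ outside $[\eta\kappa^{-1/3},\eta^{-1}\kappa^{-1/3}]$ contribute at most $C\eta\kappa^{4/3}$ to $V[\tilde m]$, for any fixed $\eta\in(0,1)$. Define $\varphi_0$ by $I_1\cup\dots\cup I_k=[2\cos\varphi_0,2]$, so that $\varphi_0\sim(3\pi\kappa/2)^{1/3}$. For the remaining indices, with $t=(j+1)\varphi_0$,
\begin{align*}
c_j&=\frac{2(\theta-1)}\pi\int_0^{\varphi_0}\sin((j+1)\varphi)\sin\varphi\,d\varphi+o(\varphi_0^2)\\
&=\frac{2(\theta-1)}\pi\,\varphi_0^2\,\frac{\sin t-t\cos t}{t^2}+o(\varphi_0^2).
\end{align*}
Passing to the limit in the Riemann sum and then letting $\eta\to0$, we obtain
\[
V[\tilde m]\sim\frac{4(\theta-1)^2}{\pi^2}\,\varphi_0^4\int_0^\infty\frac{(\sin t-t\cos t)^2}{t^5}\,dt=\frac{(\theta-1)^2}{\pi^2}\,\varphi_0^4 .
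\]
This is (iii).

\emph{Case} (ii). Let $i\ge k$, $h=\frac12(i/n)^{1/3}$ and $\zeta=1-h$. All $N_l$ are positive, and $nh^3\to\infty$. So \eqref{6.2} and \eqref{6.3} give $\mathcal M(\zeta)\le2\kappa/h$. Since $N_l\le Ch^2$ for $l\le i$, we also have $\mathcal M(\zeta)\ge chm_i$. Together with the bound $m_1\le C\kappa^{1/3}$ from Lemma \ref{lem.up}, this shows that $m_i\le C\kappa(n/(i+k))^{2/3}$ for all $i$. Therefore
\begin{equation}\label{6.5}
\sum_jc_j^2=\frac1n\sum_im_i^2\le C\kappa^{5/3},\qquad\sum_im_i^2s_i\le C\kappa^{4/3},\qquad\sum_im_is_i\le C\kappa\log n .
\end{equation}
Now put $K=(\log(1/\kappa))^{1/2}$, $h=K\kappa^{1/3}$ and $r=1-h$. On the disc $|\zeta|\le r$, \eqref{2.5} gives $n|N_i|\ge ch/s_i$. By \eqref{6.3} and \eqref{6.5}, $|\mathcal Q|\le C\kappa/K$ and $|\mathcal R|\le C\kappa k^{-1}\log n$ there. So \eqref{6.2} yields $\mathcal M(\zeta)=(1+o(1))\kappa/(1-\zeta)$ uniformly on the disc. By \eqref{2.2}, \eqref{2.4} and \eqref{2.5},
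\[
\Big|\sum_jc_j\zeta^j-\mathcal M(\zeta)\Big|\le\frac{Cm_1}{nh|1-\zeta^2|}=\frac{o(\kappa)}{|1-\zeta^2|}.
\]
Integrating over the disc with respect to area, we find
\[
\sum_j\frac{c_j^2\,r^{2j+2}}{j+1}=\frac1\pi\int_{|\zeta|\le r}\Big|\sum_jc_j\zeta^j\Big|^2dA\sim\kappa^2\log\frac1{1-r^2}\sim\frac{\kappa^2}3\log\frac1\kappa .
\]
Removing the factors $r^{2j+2}$ changes the left side by at most $2h\sum_jc_j^2\le CK\kappa^2$. The values of $v_0$ and $v_1$ affect $V[\tilde m]$ only by $O(\kappa^2)$. This proves (ii).
\end{proof}

\section{CLT for extensive rank}
Here $\beta\in\{1,2\}$, and constants may depend on $\sup_n\|B\|$. For $\beta=1$ we do not have Lemma \ref{lem.lin}. We replace it by convergence of the gradient and tightness of the partial sum process. The first of these is closely related to the differentiability results of \cite{BGH}.

\begin{lem}\label{lem.grad}
Under the assumptions of Theorem \ref{th.3}, there is a bounded nondecreasing $g_\nu$ satisfying \eqref{1.3}. If $x=x^{(n)}$ has nonincreasing coordinates and $\|x-\gamma\|_\infty\to0$, then the step function of $m(x)$ converges to $g_\nu$ in $L^2(\rho)$.
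\end{lem}

\begin{proof}
Fix a continuous $\psi$ with $|\psi|\le1$, and let $\phi(t)=I((\mathrm{id}+t\psi)_\#\rho,\nu)$. By Lemma \ref{lem.GZ}, $\phi$ is the limit of the convex functions $t\mapsto n^{-2}F(x+t\psi(x))$, for either group. For the unitary group, apply Lemma \ref{lem.lin} with $\delta_i=\pm t\psi(\gamma_i)$, $\omega=\|B\|$ and $L=\lceil C(n|t|+1)\rceil$. In the limit this gives $0\le\phi(t)+\phi(-t)-2\phi(0)\le Ct^2$. So $\phi$ is differentiable at $0$.

By convexity, $n^{-1}\sum_im_i(x)\psi(x_i)\to\phi'(0)$ for either group. The step functions of $m(x)$ are nondecreasing and uniformly bounded, hence relatively compact in $L^2(\rho)$. Every limit point satisfies \eqref{1.3}, and \eqref{1.3} determines it.
\end{proof}

Let $S_n$ be the piecewise linear function on $[0,1]$ with $S_n(j/n)=\sum_{i\le j}\lambda_i^\circ$. On compact subintervals of $(0,1)$, for complex matrices matching the GUE to fourth order, the next lemma is contained in \cite{BPZ}. We need it up to the edges and without moment matching.

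\begin{lem}\label{lem.tight}
The sequence $S_n$ is tight in $C[0,1]$.
\end{lem}

\begin{proof}
Let $0\le s<t\le1$ and $\varepsilon=t-s$. Then $S_n(t)-S_n(s)=\sum_iw_i\lambda_i^\circ$, where $0\le\tilde w\le1$, $\TV(\tilde w)\le2$ and $\int\tilde w\,d\rho=\varepsilon$. It follows that $|c_j[\tilde w]|\le\int\tilde w\,dy\le C\varepsilon^{2/3}$ and $\sum_jc_j[\tilde w]^2\le\varepsilon$. Splitting the series for $V$ at $j=\varepsilon^{-1/3}$ gives $V[\tilde w]\le C\varepsilon^{5/4}$. By Lemma \ref{lem.w} and the truncation inequality for characteristic functions, there is $c_*\in(0,1)$ such that for $0<a\le1$,
\[
\PP(|S_n(t)-S_n(s)|>a)\le C\big(\varepsilon^{5/4}a^{-2}+a^{-5}n^{-c_*}\big).
\]
Take $\varepsilon=2^{-r}$ and $a=2^{-r/10}$. The probability that some dyadic increment of level $r$ exceeds $a$ is at most $C(2^{-r/20}+2^{3r/2}n^{-c_*})$. The sum of these bounds over $r\ge r_0$ with $2^r\le n^{c_*/2}$ is at most $C(2^{-r_0/20}+n^{-c_*/4})$. On shorter intervals, rigidity gives
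\[
\sup_{|t-s|\le2n^{-c_*/2}}|S_n(t)-S_n(s)|\prec n^{-c_*/3}.
\]
Dyadic chaining now controls the modulus of continuity, and $S_n(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.3}]
Let $\bar\lambda=\E\lambda$ and $\alpha_i=m_i(\lambda)-m_i(\bar\lambda)$. By convexity,
\begin{equation}\label{7.1}
0\le\frac{F(\lambda)-F(\bar\lambda)}n-\sum_im_i(\bar\lambda)\lambda_i^\circ\le\sum_i\alpha_i\lambda_i^\circ=\int_0^1\alpha(t)\,dS_n(t),
\end{equation}
where $\alpha(t)=\alpha_{\lceil nt\rceil}$. We have $\TV(\alpha)\le4\|B\|$. By rigidity and Lemma \ref{lem.grad}, $\|\alpha\|_1\to0$ in probability. Let $S_n^K$ be the linear interpolation of $S_n$ at the multiples of $1/K$. Integration by parts gives
\[
\Big|\int_0^1\alpha\,dS_n\Big|\le4\|B\|\,\|S_n-S_n^K\|_\infty+2K\|S_n\|_\infty\|\alpha\|_1 .
\]
Let $n\to\infty$ and then $K\to\infty$. By Lemma \ref{lem.tight}, the right side of \eqref{7.1} tends to $0$ in probability.

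The weights $m_i(\bar\lambda)$ are deterministic, bounded and monotone, so Lemma \ref{lem.w} applies to a constant multiple of them. Since $V[g]\le C\int g^2d\rho$, Lemma \ref{lem.grad} shows that the variances converge to $V[g_\nu]$. Hence $(\F_n[B]-F(\bar\lambda))/n\stackrel d\longrightarrow N(0,V[g_\nu])$. The limit has the unique median $0$, so $F(\bar\lambda)$ may be replaced by $a_n$.
\end{proof}

\section{Appendix}
We state here the results from the literature used above, in our notation and under Condition $\mathbf C$.

\begin{lem}[Hermite zeros]\label{lem.Her}
For all $i$ we have $\gamma_i\in(-2,2)$ and $|n\rho([\gamma_i,2])-i|\le C$.
\end{lem}
\begin{proof}
This follows from the Plancherel--Rotach asymptotics in their uniform form; see \cite{DKMVZ}.
\end{proof}

\begin{lem}[Rigidity]\label{lem.rig}
We have $\max_i|\lambda_i-\gamma_i|/s_i\prec1$ and
\[
\sup_E\big|\#\{i:\lambda_i\le E\}-n\rho((-\infty,E])\big|\prec1 .
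\]
\end{lem}
\begin{proof}
See Theorem 2.2 of \cite{EYY}. By Lemma \ref{lem.Her}, the quantiles used there are within $Cs_i$ of $\gamma_i$. The normalization of the variances there differs from ours by a harmless factor $1+O(1/n)$.
\end{proof}

\begin{lem}[Isotropic law]\label{lem.iso}
Fix $\epsilon>0$, let $2\le J\le n^{1/3-\epsilon}$, and let $u,u'$ be deterministic unit vectors. Uniformly for $z=\zeta+1/\zeta$ with $|\zeta|=1-1/J$,
\[
\langle u,(z-H)^{-1}u'\rangle-\zeta\langle u,u'\rangle\prec(J/n)^{1/2}.
\]
\end{lem}
\begin{proof}
Let $\eta=|\operatorname{Im}z|$. Theorems 2.12 and 2.15 of \cite{BEKYY} give the bound $(|\operatorname{Im}\zeta|/n\eta)^{1/2}+1/(n\eta)$ for $\eta\ge n^{-1+\epsilon}$, and the first term alone for $|\operatorname{Re}z|\ge2+n^{-2/3+\epsilon}$. Here $|\operatorname{Im}\zeta|/\eta=|\zeta|^2/(1-|\zeta|^2)\le J$. If $|\operatorname{Re}z|<2+n^{-2/3+\epsilon}$, then $\eta\ge J^{-2}/2$, so that $1/(n\eta)\le2(J/n)^{1/2}$.
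\end{proof}

\begin{lem}[Cumulant expansion]\label{lem.cum}
Let $w$ be a centered real random variable with cumulants $\kappa_k$ and finite fifth moment, and let $g$ have four bounded derivatives. Then
\[
\E[wg(w)]=\sum_{k=1}^3\frac{\kappa_{k+1}}{k!}\,\E g^{(k)}(w)+R,
\]
where for every $t>0$,
\[
|R|\le C\,\E|w|^5\sup_{|x|\le t}|g^{(4)}(x)|+C\,\E\big[(1+|w|^5)\mathbf 1_{\{|w|>t\}}\big]\sup_x|g^{(4)}(x)|
\]
and $C$ depends only on $\E|w|^5$.
\end{lem}
\begin{proof}
See Proposition 3.1 of \cite{LP}, and split the Taylor remainders according to whether $|w|\le t$.
\end{proof}

\begin{lem}[Guionnet--Zeitouni]\label{lem.GZ}
Suppose that $x\in\R^n$ and the eigenvalues of $B$ are uniformly bounded, and that their empirical measures converge to $\mu$ and $\nu$. Then $n^{-2}F(x)$ converges to a limit $I(\mu,\nu)$, which is the same for $\beta=1$ and $\beta=2$.
\end{lem}
\begin{proof}
See \cite{GZ}, and \cite{BGH,MM} for the statement in this generality.
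\end{proof}

\end{document}
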